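\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\KL}{KL}

\title{On the chromatic and cochromatic number of random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph of chromatic number $k$. Alon, Krivelevich and Sudakov, answering a question of Erd\H{o}s and Gimbel, proved that some subgraph of $G$ has cochromatic number $\Omega(k/\log k)$. Bukh asked whether a uniformly random subgraph $G_{1/2}$ has expected chromatic number of this order. We prove
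\begin{itemize}
\item that the answer is positive, even for the cochromatic number, whenever the degeneracy of $G$ is at most a tower of bounded height in $k$,
\item that for \emph{every} graph $G$, the expected choice number of $G_{1/2}$ is $\Omega(k/\log k)$, and
\item a dimension-free form of the spread lemma, on which both results rest.
\end{itemize}
The first two bounds are tight up to constant factors. For arbitrary graphs of degeneracy $d$, we fall short of Bukh's bound by a factor of at most $2^{\log^* d}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cocoloring} of a graph $G$ splits its vertices into cliques and independent sets, and the \emph{cochromatic number} $\zeta(G)$ is the least possible number of parts. Thus $\zeta(G)\le\chi(G)$. The relationship between these two parameters is the subject of a list of problems by Erd\H{o}s and Gimbel~\cite{EG}, to which Steiner~\cite{Steiner} recently returned. The best known of them concerns the random graph $G(k,\frac12)$. Following work of Steiner and of Heckel~\cite{Heckel}, Petkov~\cite{Petkov} showed that with high probability its chromatic number exceeds its cochromatic number by $\Omega(k/\log^3k)$. To first order, however, both parameters equal $k/(2\log_2k)$, see~\cite{Bollobas,EG}.

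The graph $G(k,\frac12)$ is a random subgraph of $K_k$. Here we study what happens when $K_k$ is replaced by an arbitrary graph of chromatic number $k$.

\medskip

\paragraph{\textbf{Random subgraphs.}} Erd\H{o}s and Gimbel~\cite{EG} asked whether every graph of chromatic number $k$ has a subgraph of cochromatic number $\Omega(k/\log k)$. Alon, Krivelevich and Sudakov~\cite{AKS} proved this by first passing to a subgraph on at most $k^2$ vertices and then deleting edges at random. Whether random deletion alone is enough is not known, even for the chromatic number. Write $G_p$ for the spanning subgraph of $G$ that keeps each edge independently with probability $p$.

\begin{problem}[Bukh, see~\cite{BKN,Shinkar}]\label{prob:bukh}
Is there a constant $c>0$ such that every graph $G$ with $\chi(G)=k\ge2$ satisfies $\E\chi(G_{1/2})\ge ck/\ln k$?
\end{problem}

Since $G$ is the union of two graphs distributed as $G_{1/2}$, one has $\E\chi(G_{1/2})\ge\sqrt k$. The argument of~\cite{AKS} gives $\Omega(k/\log n)$ for graphs on $n$ vertices. Shinkar~\cite{Shinkar} answered Problem~\ref{prob:bukh} positively for graphs of independence number $O(n/k)$, and Mohar and Wu~\cite{MW} proved its analogue for the fractional chromatic number. Further results appear in~\cite{BDLRT,BKN}. For graphs with exponentially many vertices and small fractional chromatic number, none of these bounds improves on the order $\sqrt k$.

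Our main result makes no assumption on the order, the maximum degree or the fractional chromatic number. Put $\tow_0(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$.

\begin{theorem}\label{thm:main}
Let $h\ge0$ and $k\ge2$ be integers and let $0<p\le\frac12$. If a graph $G$ has chromatic number $k$ and degeneracy at most $\tow_h(k)$, then
$$\E\chi(G_p)\ \ge\ \E\zeta(G_p)\ \ge\ \frac{pk}{10^5\cdot2^h\ln k}.$$
\end{theorem}

For fixed $h$ and $p$, complete graphs show that this is optimal up to a constant factor, and half of the bound holds with high probability by Observation~\ref{obs:conc}. For an arbitrary graph with degeneracy $d$ and $n$ vertices we may take $h=\log^*d$, which gives
$$\E\zeta(G_{1/2})=\Omega\Big(\frac{k}{2^{\log^*d}\log k}\Big)=\Omega\Big(\frac{k}{2^{\log^*n}\log k}\Big).$$
We are not able to remove the factor $2^h$, so Problem~\ref{prob:bukh} remains open in full generality. Theorem~\ref{thm:main} shows that in any sequence of counterexamples, the degeneracy must outgrow every tower of fixed height in the chromatic number.

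\medskip

\paragraph{\textbf{The choice number.}} If the random subgraph is measured by its choice number (list chromatic number) $\ch$, then no hypothesis is needed.

\begin{theorem}\label{thm:choice}
There is a constant $c>0$ such that every graph $G$ with $\chi(G)=k\ge2$ satisfies $\E\ch(G_{1/2})\ge ck/\ln k$.
\end{theorem}

This is again tight, because Kahn showed that the choice number of $G(k,\frac12)$ is $(1+o(1))k/(2\log_2k)$ with high probability, see~\cite{AlonSurvey}. Theorems~\ref{thm:main} and~\ref{thm:choice} are proved in Section~\ref{sec:main}.

\medskip

\paragraph{\textbf{Spread sets.}} A random subset $S$ of a finite set $V$ is \emph{$\varepsilon$-spread} if $\PP(U\subseteq S)\le\varepsilon^{|U|}$ for every $U\subseteq V$. Suppose that $G_p$ usually has a cocoloring with few parts. Our first step is to color all of $G$ except for a spread set of vertices.

\begin{proposition}\label{prop:spread}
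Let $G$ be a graph, let $0<p\le\frac12$, and let $r\ge1$ be an integer with $\PP(\zeta(G_p)\le r)\ge\frac23$. For every $\varepsilon\in(0,1)$ there is an $\varepsilon$-spread random set $S\subseteq V(G)$ that always satisfies
$$\chi(G-S)\le\frac{33r}{p}\ln\frac{3r}{\varepsilon}.$$
\end{proposition}

The proof, given in Section~\ref{sec:prop}, starts from the union bound used in~\cite{AKS,MW}. An entropy inequality and the minimax theorem then remove all dependence on the size of $G$.

The second step makes the uncolored set much more spread. The spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and of Frankston, Kahn, Narayanan and Park~\cite{FKNP} says that if $\varepsilon\le c/\log|V|$, then a uniformly random subset of $V$ is likely to contain a set from the support of $S$. For larger $\varepsilon$ this can fail, and the support can even be an intersecting family~\cite{ALWZ}. The following substitute does not involve $|V|$ and may be of independent interest.

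\begin{theorem}\label{thm:spread}
Let $S$ be an $\varepsilon$-spread random subset of a finite set $V$, where $0<\varepsilon\le10^{-16}$. Then $S$ can be coupled with a uniformly random subset $W$ of $V$ in such a way that $S\setminus W$ is $\exp(-\varepsilon^{-1/4}/100)$-spread.
\end{theorem}

The proof is given in Section~\ref{sec:spread} and borrows two ideas. The use of a multilinear expansion and Parseval's identity to exploit spreadness follows Li's work~\cite{Li} on the fractional form of Talagrand's discrete convexity conjecture. Choosing a coupling by convex optimization, so that its conditional laws are log-concave, is an idea from the work of Hua, Song and Tudose~\cite{HST} on the Gaussian form of that conjecture.

By Theorem~\ref{thm:spread}, doubling the number of colors improves the spreadness of the uncolored set exponentially. After $h+1$ doublings, this set can be covered by two sets on which a copy of $G_p$ has kept \emph{every} edge, and these are easy to color.

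\medskip

\paragraph{\textbf{Notation and Terminology.}} Graphs are finite and simple, and $e(G)$ denotes the number of edges of $G$. The \emph{degeneracy} of $G$ is the largest minimum degree of a subgraph. Equivalently, it is the least $d$ for which the vertices can be ordered so that each has at most $d$ earlier neighbors. We let $\log^*x$ be the least $h$ with $\tow_h(1)\ge x$.

A \emph{$q$-random} subset of $V$ contains each element independently with probability $q$, and $\mu_q$ denotes its law. A \emph{down-set} is a family of subsets of $V$ closed under taking subsets. For $f:V\to\mathbb R$ and $U\subseteq V$ we put $f(U)=\sum_{v\in U}f(v)$. Entropy $H$, mutual information $I$ and relative entropy $\KL$ are taken with natural logarithms. Their standard properties can be found in~\cite{CT}.

\section{Proof of Proposition~\ref{prop:spread}}\label{sec:prop}

We begin with an inequality which says that the level sets of a posterior distribution have small entropy on average. The use of the chain rule in its proof is in the spirit of the pinning lemmas of~\cite{Montanari,RT}.

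\begin{lemma}\label{lem:entropy}
Let $M$ be a random variable with finitely many values, and let $U$ be a random subset of a finite set $V$ on the same probability space. Put $w_v=\PP(v\in U\mid M)$ and $A_j=\{v\in V: w_v>2^{-j}\}$ for $j\ge1$. Then
$$\sum_{j\ge1}2^{-j}H(A_j)\le4I(U;M)+14\,\E|U|.$$
\end{lemma}

\begin{proof}
Let $J_v$ be the least $j$ with $v\in A_j$, and put $J_v=\infty$ if $w_v=0$. If $J_v$ is finite, then $2^{-J_v}<w_v\le2^{1-J_v}$. Consider the bits $Z_{j,v}=\one(J_v=j)$. They are functions of $M$, and all but finitely many of them vanish identically. Order them by increasing $j$, breaking ties by a fixed order of $V$, and let $\Phi_{j,v}$ be the sequence of bits preceding $Z_{j,v}$. We claim that
\begin{equation}\label{eq:bit}
\begin{split}
2^{-j}H(Z_{j,v}\mid\Phi_{j,v})\le{}&2I(\one(v\in U);Z_{j,v}\mid\Phi_{j,v})\\
&+3\E[w_v\one(J_v=j)]+2^j\E[w_v^2\one(J_v\ge j)].
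\end{split}
\end{equation}

It suffices to prove this conditionally on a value $\varphi$ of $\Phi_{j,v}$. Write $H_\varphi$ and $I_\varphi$ for the resulting entropy and mutual information, and let $b=\PP(Z_{j,v}=1\mid\varphi)$. If $b=0$, then $H_\varphi=0$ and we are done. Otherwise $\varphi$ implies $J_v\ge j$, since $\varphi$ determines whether $J_v<j$. Put
$$\alpha=\E[w_v\mid\varphi],\qquad\beta=\E[w_v\mid\varphi,Z_{j,v}=1].$$
These are the probabilities of $v\in U$ under the respective conditions. We have $\beta>2^{-j}$ and $\alpha\ge b\beta>0$.

The relative entropy of a Bernoulli law with mean $\beta$ from one with mean $\alpha$ is at least $\beta\ln(\beta/\alpha)+\alpha-\beta$. Hence
$$I_\varphi\ge b\beta\ln(\beta/\alpha)-b\beta.$$
On the other hand, $H_\varphi\le b\ln(1/b)+b$, and
$$\ln\frac1b=2\ln\frac\beta\alpha+\ln\frac{\alpha^2}{b\beta^2}\le2\ln\frac\beta\alpha+\frac{\alpha^2}{b\beta^2}.$$
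Therefore
$$2^{-j}H_\varphi\le\beta H_\varphi\le2b\beta\ln\frac\beta\alpha+\frac{\alpha^2}{\beta}+b\beta\le2I_\varphi+3b\beta+2^j\alpha^2.$$
As $b\beta=\E[w_v\one(J_v=j)\mid\varphi]$ and $\alpha^2\le\E[w_v^2\mid\varphi]$, this proves~\eqref{eq:bit}.

Now sum~\eqref{eq:bit} over $j$ and $v$. By data processing and the chain rule, the mutual informations add up to at most
$$\sum_{j,v}I(U;Z_{j,v}\mid\Phi_{j,v})\le I(U;M).$$
If $J_v$ is finite, then $\sum_{j\le J_v}2^jw_v^2\le2^{J_v+1}w_v^2\le4w_v$. Since $\sum_v\E w_v=\E|U|$, we obtain
$$\sum_{j,v}2^{-j}H(Z_{j,v}\mid\Phi_{j,v})\le2I(U;M)+7\,\E|U|.$$
Finally, $A_j$ is determined by the bits $Z_{i,v}$ with $i\le j$, so $H(A_j)\le\sum_{i\le j}\sum_vH(Z_{i,v}\mid\Phi_{i,v})$. The lemma follows because $\sum_{j\ge i}2^{-j}=2\cdot2^{-i}$.
\end{proof}

A \emph{fractional orientation} of a graph $M$ divides one unit of weight on each edge between its two ends. Let $f_M(v)$ be the total weight received by $v$. Then $e(M[A])\le f_M(A)$ for every vertex set $A$. The next lemma turns exponential moment bounds for the numbers $e(M[A])$ into similar bounds for the numbers $f_M(A)$.

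\begin{lemma}\label{lem:orient}
Let $M$ be a random graph on a finite set $V$, and let $\lambda>0$ and $K\ge1$ satisfy
$$\E\exp\big(\lambda e(M[A])\big)\le\exp(K|A|)\quad\text{for all }A\subseteq V.$$
Then one can choose a fractional orientation of each outcome of $M$ such that
$$\E\exp\big(\lambda f_M(U)/4\big)\le\exp(4K|U|)\quad\text{for all }U\subseteq V.$$
\end{lemma}

\begin{proof}
Let $P$ be the law of $M$ and let $\Omega$ be its support. The choices $f$ of a fractional orientation for every member of $\Omega$ form a compact convex set. So do the probability distributions $Q$ of a pair $(M,U)\in\Omega\times2^V$. Writing $Q_M$ for the first marginal, put
\begin{align*}
\Delta(Q)&=\KL(Q_M\|P)+I_Q(U;M)=\E_Q\ln\frac1{P(M)}-H_Q(M\mid U),\\
\Gamma(f,Q)&=\frac\lambda4\E_Qf_M(U)-4K\,\E_Q|U|-\Delta(Q).
\end{align*}
The function $\Gamma$ is continuous, affine in $f$ and concave in $Q$, since conditional entropy is concave in the joint law.

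We first show that for every $Q$ there is an $f$ with $\Gamma(f,Q)\le0$. Define $w_v$ and $A_j$ as in Lemma~\ref{lem:entropy}, with respect to $Q$. Give the whole weight of each edge $uv$ of $M$ to an end minimizing $w$. (Graphs of $Q_M$-probability zero are oriented arbitrarily.) Then
$$\E_Qf_M(U)=\E_Q\sum_{uv\in E(M)}\min(w_u,w_v)\le\sum_{j\ge1}2^{-j}\,\E_Qe(M[A_j]).$$

Recall that $\E_{Q'}g\le\KL(Q'\|P)+\ln\E_Pe^g$ for every distribution $Q'$ and function $g$ on $\Omega$. Apply this with $g=\lambda e(M[A])$ and with $Q'$ the law of $M$ under $Q$ given $A_j=A$. Then average over $A$. Since $A_j$ is a function of $M$, we get
$$\lambda\,\E_Qe(M[A_j])\le\KL(Q_M\|P)+H_Q(A_j)+K\,\E_Q|A_j|.$$
We have $\sum_j2^{-j}|A_j|\le2\sum_vw_v$. Together with Lemma~\ref{lem:entropy} this yields
$$\lambda\,\E_Qf_M(U)\le\KL(Q_M\|P)+4I_Q(U;M)+(14+2K)\E_Q|U|\le4\Delta(Q)+16K\,\E_Q|U|,$$
which says that $\Gamma(f,Q)\le0$.

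By the minimax theorem~\cite{Sion}, a single $f$ satisfies $\Gamma(f,Q)\le0$ for all $Q$. Fix $U_0\subseteq V$. Let $Q$ be the distribution under which $U=U_0$ always, and $M$ has probability proportional to $P(M)\exp(\lambda f_M(U_0)/4)$. For this choice,
$$\Gamma(f,Q)=\ln\E_P\exp\big(\lambda f_M(U_0)/4\big)-4K|U_0|,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Condition on the event $\zeta(G_p)\le r$, and choose for each outcome a cocoloring of $G_p$ with at most $r$ parts. Let $M$ be the graph on $V(G)$ consisting of those edges of $G$ whose ends lie in the same part. Label each vertex by an element of $\{1,\ldots,r\}\times\{0,1\}$, recording the index of its part and whether that part is independent in $G_p$.

Fix a non-empty set $A\subseteq V(G)$ and one of its $(2r)^{|A|}$ possible labelings. Suppose that $m$ edges of $G[A]$ have equally labeled ends. If this labeling occurs, then $e(M[A])=m$, and the labeling prescribes for each of these $m$ edges whether it belongs to $G_p$. As $p\le\frac12$, the conditional probability of this is at most $\frac32(1-p)^m$. Using $(1-p)e^p\le1$, we find that
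$$\E\exp\big(p\,e(M[A])\big)\le\tfrac32(2r)^{|A|}\le(3r)^{|A|}.$$

Apply Lemma~\ref{lem:orient} with $\lambda=p$ and $K=\ln(3r)$, and put
$$D=\frac{16K+4\ln(1/\varepsilon)}{p},\qquad S=\{v\in V(G):f_M(v)>D\}.$$
Markov's inequality gives $\PP(U\subseteq S)\le\exp\big((4K-pD/4)|U|\big)=\varepsilon^{|U|}$ for every $U$, so $S$ is $\varepsilon$-spread.

Every subgraph of $M-S$ has average degree at most $2D$, and so $\chi(M-S)\le2D+1$. Each of the at most $r$ parts induces the same graph in $G$ as in $M$. Thus $\chi(G-S)\le r(2D+1)\le\frac{33r}{p}\ln\frac{3r}\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:spread}}\label{sec:spread}

We first show that a spread set, once slightly thinned out, is stochastically dominated by a sparse random set.

\begin{lemma}\label{lem:thin}
Let $q,\tau\in(0,1)$, and let $S$ be a $q\tau$-spread random subset of a finite set $V$. Obtain $S'$ from $S$ by deleting each element independently with probability $\tau$. Then $\PP(S'\in\mathcal D)\ge\mu_q(\mathcal D)$ for every down-set $\mathcal D$.
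\end{lemma}

\begin{proof}
Put $\mu=\mu_q(\mathcal D)$; we may assume $\mu>0$. Let $F:\mathbb R^V\to\mathbb R$ be the multilinear polynomial that agrees with the indicator function of $\mathcal D$ on $\{0,1\}^V$, and write
$$F(x)=\sum_{U\subseteq V}a_U\prod_{v\in U}(x_v-q).$$
Computing the first two moments of $F$ under $\mu_q$ gives
$$a_\emptyset=\mu\qquad\text{and}\qquad\sum_Ua_U^2\big(q(1-q)\big)^{|U|}=\mu.$$
Define a random point $\xi\in\mathbb R^V$ by
$$\xi_v=\begin{cases}1&\text{if }v\in S',\\ q-(1-q)(1-\tau)/\tau&\text{if }v\in S\setminus S',\\ q&\text{if }v\notin S.\end{cases}$$
Given $S$, the coordinates of $\xi$ are independent and have mean $q$. Those in $S$ have variance $\sigma^2=(1-q)^2(1-\tau)/\tau$, and the others are constant. Since $q\tau\sigma^2\le q(1-q)$, it follows that
$$\E F(\xi)=\mu\qquad\text{and}\qquad\E F(\xi)^2=\sum_Ua_U^2\sigma^{2|U|}\,\PP(U\subseteq S)\le\mu.$$

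By multilinearity, $F(\xi)$ is a linear combination of values of $F$ at indicator vectors of supersets of $S'$. As $\mathcal D$ is a down-set, this shows that $F(\xi)=0$ whenever $S'\notin\mathcal D$. The Cauchy--Schwarz inequality now gives $\mu^2\le\PP(S'\in\mathcal D)\cdot\mu$.
\end{proof}

To pass from this polynomial gain to an exponential one, we use two classical facts about a log-concave function $F$ on a cube, see~\cite{Prekopa}. First, integrating out some of the variables leaves a log-concave function. Second, for compact convex subsets $A,B$ of the cube and $t\in(0,1)$, the Pr\'ekopa--Leindler inequality states that
$$\int_{(1-t)A+tB}F\ \ge\ \Big(\int_AF\Big)^{1-t}\Big(\int_BF\Big)^{t}.$$

\begin{lemma}\label{lem:tail}
Let $u\ge1$ and $0<m\le10^{-3}$. Let $x$ be a random point of $[0,1]^u$ with density $F(x)\prod_{i=1}^ux_i$, where $F$ is log-concave. If $\E x_i\le m$ for all $i$, then
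$$\PP\big(x\in[\tfrac12,1]^u\big)\le\exp\Big(-\frac{u}{50m}\Big).$$
\end{lemma}

\begin{proof}
Put $t=50m$ and
$$A=\Big\{y\in[0,1]^u:\sum_iy_i\le2mu\Big\},\qquad B=[\tfrac12,1]^u.$$
Markov's inequality gives $\PP(x\in A)\ge\frac12$, and $\prod_iy_i\le(2m)^u$ on $A$ by the AM--GM inequality. Hence $\int_AF\ge(4m)^{-u}$. Clearly $\int_BF\ge\PP(x\in B)$. The set $(1-t)A+tB$ lies in $[25m,1]^u$, so the integral of $F$ over it is at most $(25m)^{-u}$. The Pr\'ekopa--Leindler inequality therefore gives
$$\PP(x\in B)^t\le\Big(\frac4{25}\,(4m)^{-t}\Big)^u\le\Big(\frac8{25}\Big)^u\le e^{-u},$$
where we used that $(4m)^{-50m}\le2$ for $m\le10^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $x=(x_v)_{v\in V}$ have independent coordinates, each with density $y\mapsto2y$ on $[0,1]$. Then $W=\{v:x_v^2\le\frac12\}$ is a uniformly random subset of $V$. Let $\nu$ be the law of $S$, let $\mathcal F$ be its support, and put $m=2\varepsilon^{1/4}\le10^{-3}$. We construct two couplings of $S$ and $x$. The first makes the coordinates of $x$ in $S$ small on average, and the second is log-concave in addition.

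Apply Lemma~\ref{lem:thin} with $q=\tau=\varepsilon^{1/2}$. By Strassen's theorem~\cite{Strassen}, its conclusion means that $S'$ can be coupled with a $q$-random set that contains it. Since $\{v:x_v\le\varepsilon^{1/4}\}$ is $q$-random, we obtain a coupling of $(S,S')$ and $x$ in which $x_v\le\varepsilon^{1/4}$ for all $v\in S'$. In this coupling,
\begin{equation}\label{eq:first}
\E[x_v\mid S=s]\le\varepsilon^{1/4}+\varepsilon^{1/2}<m\quad\text{whenever }v\in s\in\mathcal F.
\end{equation}

Now introduce real variables $b_s$ for $s\in\mathcal F$, and non-negative variables $a_{s,v}$ for $v\in s\in\mathcal F$. Define
\begin{gather*}
L_s(x)=b_s-\sum_{v\in s}a_{s,v}x_v,\qquad Z(x)=\sum_{s\in\mathcal F}e^{L_s(x)},\\
\Psi(a,b)=\E\ln Z(x)-\sum_{s\in\mathcal F}\nu(s)\Big(b_s-m\sum_{v\in s}a_{s,v}\Big).
\end{gather*}
We claim that the smooth function $\Psi$ attains its minimum. Adding a constant to all $b_s$ does not change $\Psi$, so we may restrict to $\sum_s\nu(s)b_s=0$. Taking the expectation of the inequality $\ln Z(x)\ge L_S(x)$ in the first coupling and using~\eqref{eq:first}, we see that $\Psi(a,b)\ge\gamma\|a\|_1$ for some constant $\gamma>0$. We also have $\Psi(a,b)\ge\max_sb_s-\|a\|_1$. Thus the sublevel sets of the restricted function are compact, which proves the claim.

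Fix a minimizer $(a,b)$ and define a new joint distribution by
$$\PP(S=s\mid x)=e^{L_s(x)}/Z(x).$$
The condition $\partial\Psi/\partial b_s=0$ says that $\PP(S=s)=\nu(s)$, so this is again a coupling of $S$ and $x$. The condition $\partial\Psi/\partial a_{s,v}\ge0$ says that $\E[x_v\mid S=s]\le m$ for all $v\in s$.

Given $S=s$, the density of $x$ on $[0,1]^V$ is proportional to
$$\frac{e^{L_s(x)}}{Z(x)}\prod_{v\in V}x_v.$$
The first factor is log-concave because $\ln Z$ is convex, and so is each factor $x_v$. Let $U\subseteq s$ be non-empty. Integrating out the other coordinates shows that the conditional density of $(x_v)_{v\in U}$ is $\prod_{v\in U}x_v$ times a log-concave function. If $U$ is disjoint from $W$, then $x_v\ge\frac12$ for all $v\in U$. So Lemma~\ref{lem:tail} yields
$$\PP(U\subseteq S\setminus W\mid S=s)\le\exp\Big(-\frac{|U|}{100\,\varepsilon^{1/4}}\Big).$$
For $U\not\subseteq s$ the left-hand side is zero. Averaging over $s$ completes the proof.
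\end{proof}

We will use Theorem~\ref{thm:spread} in the following form.

\begin{corollary}\label{cor:boost}
Let $S$ be $\varepsilon$-spread, where $0<\varepsilon\le10^{-16}$. Then there are two, possibly dependent, random sets $S^1,S^2$, each distributed as $S$, such that $S^1\cap S^2$ is $2\exp(-\varepsilon^{-1/4}/200)$-spread.
\end{corollary}

\begin{proof}
Put $\theta=\exp(-\varepsilon^{-1/4}/100)$ and let $W$ be a uniformly random subset of $V$. Its complement is uniformly random as well. Use Theorem~\ref{thm:spread} to couple $S^1$ with $W$ and $S^2$ with $V\setminus W$. Then $S^1\setminus W$ and $S^2\cap W$ are both $\theta$-spread, and their union contains $S^1\cap S^2$. Hence, for every $U\subseteq V$,
\[
\PP(U\subseteq S^1\cap S^2)\le\sum_{U'\subseteq U}\min\big(\theta^{|U'|},\theta^{|U\setminus U'|}\big)\le(2\sqrt\theta)^{|U|}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:choice}}\label{sec:main}

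We can now combine the two previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge1$ be the degeneracy of $G$, and let $r$ be the least integer with $\PP(\zeta(G_p)\le r)\ge\frac23$. Then $1\le r\le k$. By minimality, $\PP(\zeta(G_p)\ge r)>\frac13$, so $\E\zeta(G_p)\ge r/3$. Put
$$t=\frac{3003\,r\ln k}{p}.$$
It suffices to prove that $k\le2^{h+2}t$, since then $r/3\ge pk/(36036\cdot2^h\ln k)$. If $p<1/k$, then already $k\le t$. So assume $p\ge1/k$.

Define $y_0=k^{11}$ and $y_{i+1}=2^{y_i}$. We claim that the following holds for every $i\ge0$.

\medskip

($\ast$) There is a $y_i^{-8}$-spread random set $S_i\subseteq V(G)$ that always satisfies $\chi(G-S_i)\le2^it$.

\medskip

For $i=0$, apply Proposition~\ref{prop:spread} with $\varepsilon=k^{-88}$ and note that $3r/\varepsilon\le k^{91}$. Given $S_i$, let $S_{i+1}$ be the intersection of the two copies of $S_i$ provided by Corollary~\ref{cor:boost}. The vertex set of $G-S_{i+1}$ is the union of two sets inducing graphs of chromatic number at most $2^it$, so $\chi(G-S_{i+1})\le2^{i+1}t$. As $y_i\ge2048$, the corollary is applicable and
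$$2\exp(-y_i^2/200)\le2^{-8y_i}=y_{i+1}^{-8}.$$
This proves~($\ast$).

Put $T=S_{h+1}$ and $\delta=p^d$. Induction on $i$ gives $y_i\ge\tow_i(k)^2$, so $y_h\ge dk$. Therefore
$$y_{h+1}^{-8}\le2^{-8dk}\le k^{-2d}\le\delta^2,$$
and $T$ is $\delta^2$-spread.

Next consider the down-set
$$\mathcal D=\{A\subseteq V(G):\zeta(G[A])\le r\}.$$
Order $V(G)$ so that every vertex has at most $d$ earlier neighbors. Let $X$ be the set of vertices $v$ for which all edges of $G$ from $v$ to earlier vertices belong to $G_p$. Different vertices involve disjoint sets of edges, so the events $v\in X$ are independent, and each has probability at least $\delta$. Moreover, $G[X]=G_p[X]$. Hence $X\in\mathcal D$ whenever $\zeta(G_p)\le r$, and it follows that
$$\mu_\delta(\mathcal D)\ge\PP(X\in\mathcal D)\ge\tfrac23.$$

Let $Y$ be a $\delta$-random subset of $V(G)$, independent of $T$. Lemma~\ref{lem:thin} with $q=\tau=\delta$ shows that $T\setminus Y\in\mathcal D$ with probability at least $\frac23$. Also $Y\in\mathcal D$ with probability at least $\frac23$. So there is an outcome in which both events occur. We fix the value of $T$ in such an outcome. It satisfies
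$$\chi(G-T)\le2^{h+1}t\qquad\text{and}\qquad\zeta(G[T])\le2r.$$

Thus $T$ is the union of at most $2r$ independent sets of $G$ and a set $R$ covered by at most $2r$ cliques of $G$. Cliques of $G$ have at most $k$ vertices, so $|R|\le2k^2$. Consequently, an independent sample of the $k^{-88}$-spread set $S_0$ misses $R$ with positive probability, and ($\ast$) gives $\chi(G[R])\le t$. Altogether,
\[
k\le2^{h+1}t+2r+t\le2^{h+2}t.\qedhere
\]
\end{proof}

The standard martingale argument turns the bound on the expectation into one that holds with high probability.

\begin{observation}\label{obs:conc}
If $\chi(G)=k$ and $E=\E\zeta(G_p)$, then $\PP(\zeta(G_p)\le E/2)\le\exp(-E^2/(2k))$.
\end{observation}

\begin{proof}
Let $V_1,\ldots,V_k$ be the classes of a proper coloring of $G$. The edge sets of $G_p$ between $V_i$ and $V_1\cup\dots\cup V_{i-1}$, for $i=1,\ldots,k$, are independent random variables that determine $G_p$. Changing the $i$-th of them leaves $G_p-V_i$ unchanged, and $\zeta(G_p-V_i)\le\zeta(G_p)\le\zeta(G_p-V_i)+1$. The bounded differences inequality~\cite{McDiarmid} gives the claim.
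\end{proof}

For the choice number, graphs of large degeneracy are covered by a theorem of Alon.

\begin{theorem}[Alon~\cite{AlonChoice}]\label{thm:alon}
There is a constant $a>0$ such that every graph of average degree $D\ge2$ has choice number at least $a\ln D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
If the degeneracy of $G$ is at most $2^k$, then the claim follows from Theorem~\ref{thm:main} with $h=1$, because $\ch(G_{1/2})\ge\chi(G_{1/2})$.

Otherwise $G$ has a subgraph of minimum degree greater than $2^k$. With probability at least $\frac12$, at least half of its edges belong to $G_{1/2}$. In that case $G_{1/2}$ has a subgraph of average degree at least $2^{k-1}$. Theorem~\ref{thm:alon} now gives $\E\ch(G_{1/2})\ge\frac a2(k-1)\ln2$, which is at least $ck/\ln k$ for a suitable constant $c>0$.
\end{proof}

\end{document}
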